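\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,textwidth=16.3cm,textheight=23.4cm,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
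\newcommand{\fz}{\mathfrak z}
\newcommand{\un}{\underline n}
\newcommand{\Hone}{\mathrm H_1}
\newcommand{\Htwo}{\mathrm H_2}
\newcommand{\KK}{\mathrm K}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\title[Simple Lie algebras with a left-symmetric product]
{Classification of Finite-Dimensional Simple Lie Algebras\\
with a Left-Symmetric Product in Characteristic $p>3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite-dimensional simple Lie algebras over an
algebraically closed field of characteristic $p>3$, restricted or not,
are commutator algebras of left-symmetric algebras. They are the Witt and
special algebras, the contact algebras in three variables, and two classes
of Hamiltonian algebras. For the other Hamiltonian and contact algebras
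and for the Melikyan algebras, we describe the simple modules whose
dimension does not exceed that of the algebra.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{left-symmetric product} on a Lie algebra $\g$ is a bilinear
product $\circ$ such that
\[
 x\circ y-y\circ x=[x,y],\qquad
 x\circ(y\circ z)-y\circ(x\circ z)=[x,y]\circ z.
\]
Over the real numbers, these products are the left-invariant affine
structures on Lie groups; see the survey~\cite{Bu06}. Those with commuting
right multiplications are the Novikov products of~\cite{GD,BN}.
In characteristic zero, a nonzero finite-dimensional perfect Lie algebra
has no left-symmetric product~\cite{He}, and finite-dimensional simple
Novikov algebras are fields~\cite{Ze}.

Both statements fail in characteristic $p$. After work of
Osborn~\cite{Os}, Xu~\cite{Xu} and Zhelyabin and Zakharov~\cite{ZZ},
the finite-dimensional simple Novikov algebras over an algebraically closed
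field of characteristic $p>2$ were classified by Liu, Pei and
Xia~\cite{LPX}. Each of dimension greater than one is a divided-power
algebra $\OO(1;n)$ with product $f\circ g=f(\delta(g)+bg)$, where
$\delta$ is the lowering derivation. Its commutator algebra is
$W(1;n)$. Thus the Zassenhaus algebras are the only simple Lie algebras
with a Novikov product.

The corresponding question for all left-symmetric products was first
studied by Burde~\cite{Bu94}. He found obstructions for classical Lie
algebras and examples among the nonclassical ones. A nonsingular derivation
always gives a left-symmetric product, and the simple Lie algebras with
such a derivation were determined for $p>7$ by Benkart, Kostrikin and
Kuznetsov~\cite{BKK}. Here we answer the question for every simple Lie
algebra of characteristic $p>3$.

Throughout, $\kk$ is algebraically closed of characteristic $p>3$.
Simple Lie algebras and their modules are finite-dimensional. The algebras
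of Cartan type, and forms of the first and second type, are recalled in
Section~\ref{sec:prelim}. We write $N=n_1+\cdots+n_m$ and
$\omega^{(r)}$ for the $r$th divided exterior power of a $2$-form.

\begin{theorema}[Theorem \ref{thm:main} below]
A simple Lie algebra over $\kk$ has a left-symmetric product if and only
if it is isomorphic to one of the following:
\begin{enumerate}
\item a Witt algebra $W(m;\un)$, $m\ge1$;
\item a special algebra $S(m;\un;\omega)^{(1)}$, $m\ge3$, for any volume form $\omega$;
\item a Hamiltonian algebra $H(2;\un;\omega)^{(2)}$ with $\omega$ of the second type;
\item a Hamiltonian algebra $H(2r;\un;\omega)^{(2)}$, $r\ge1$, with $\omega$
of the first type and $\omega^{(r)}$ not exact;
\item a contact algebra $K(3;\un)$.
\end{enumerate}
\end{theorema}

In particular, no classical or Melikyan algebra occurs. For Hamiltonian
algebras the answer depends on the form and not only on $r$ and $\un$:
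the graded algebras $H(2r;\un)^{(2)}$ never occur.

A left-symmetric product is the same as a bijective $1$-cocycle with
values in some module. The constructions in (ii) and (v) use the
lowering derivation of~\cite{LPX}, viewed as a vector field in several
variables. For nonexistence we must control all modules of dimension at
most $\dim\g$, with arbitrary $p$-character.

\begin{theoremb}[Theorems \ref{thm:small} and \ref{thm:melikyan} below]
Let $V$ be a nontrivial simple $\g$-module with $\dim V\le\dim\g$.
\begin{enumerate}
\item If $\g$ is a simple Hamiltonian or contact algebra not listed in
Theorem~A, then $\dim V\ge p^N-2$, and $V$ is a composition factor of a
$\g$-module that is free of rank one over $\OO(m;\un)$.
\item If $\g$ is a Melikyan algebra, then $V$ belongs to an explicit
family $\MM_c$, $c\in\kk^2$, of twists of the adjoint module.
\end{enumerate}
\end{theoremb}

The proof of Theorem~B starts from a dimension estimate of the kind used by
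Weisfeiler and Kac~\cite{WK} and Premet~\cite{Pr}. We then show that
cocycles with values in these modules come from derivations. Counting the
$p$th powers of such a derivation shows that its kernel is too large.

Section~\ref{sec:prelim} contains preliminaries, and
Section~\ref{sec:construction} constructs the products.
Section~\ref{sec:classical} proves the dimension estimate and excludes
the classical algebras. Sections~\ref{sec:small} and~\ref{sec:cocycles}
treat the Hamiltonian and contact algebras, and
Section~\ref{sec:melikyan} the Melikyan algebras.

\section{Cocycles and Lie algebras of Cartan type}\label{sec:prelim}

\subsection{Cocycles}
A \emph{cocycle} is a linear map $q:\g\to M$ into a module such that
$q([x,y])=xq(y)-yq(x)$. It defines a module $\widehat M=M\oplus\kk v$
with $xv=q(x)$. If a central element of the enveloping algebra has zero
augmentation and acts invertibly on $M$, then every cocycle is a
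coboundary $x\mapsto x\nu$.

\begin{lemma}[cf.\ {\cite[Proposition~3.3]{Bu06}}]\label{lem:cocycle}
A Lie algebra $\g$ has a left-symmetric product if and only if there is
a bijective cocycle $q:\g\to M$. If $\g$ is simple, such an $M$ has no
nonzero trivial quotient.
\end{lemma}

\begin{proof}
Given $q$, put $x\circ y=q^{-1}(xq(y))$. Conversely, the identity map
is a cocycle for the action by left multiplication. A cocycle with values
in a trivial module vanishes on $[\g,\g]$.
\end{proof}

\subsection{Simple Lie algebras}
Put $q_i=p^{n_i}$ and $\tau=(q_1-1,\ldots,q_m-1)$. The divided-power
algebra $\OO=\OO(m;\un)$ has basis $x^{(a)}$, $0\le a\le\tau$, and
maximal ideal $\fm$. Let $W=W(m;\un)=\bigoplus\OO\partial_i$, let
$W_p=W+\sum\kk\partial_i^{p^e}$ be its $p$-envelope, and let $\Omega$
be the de Rham complex. The functional $\int f\,dx_1\wedge\cdots\wedge dx_m$,
the coefficient of $x^{(\tau)}$ in $f$, has kernel $d\Omega^{m-1}$.

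Every closed $1$-form is $du$ for a divided-power series $u$ without
constant term. The complex $e^u\Omega$ is acyclic unless $e^u\in\OO$
\cite[Proposition~1.17]{Sk}. Each $\partial_i^{q_i}$ acts on $e^u\OO$ by
a scalar $c_i$, and all $c_i$ vanish if and only if $e^u\in\OO$.
A form in $e^u\Omega$ is of the \emph{first type} if $e^u\in\OO$, and of
the \emph{second type} otherwise.

\begin{theorem}[Block, Wilson, Strade, Premet; see \cite{PS06,PS08,St}]\label{thm:list}
A simple Lie algebra $\g$ over $\kk$ is classical, or a Melikyan algebra
with $p=5$, or isomorphic to one of the following.
\begin{enumerate}
\item[\textup{(W)}] The algebra $W$.
\item[\textup{(S)}] The algebra of all $X\in W$ with $\iota_X\omega$ exact,
where $m\ge3$ and $\omega$ generates $e^u\Omega^m$. Its dimension is
$(m-1)(p^N-1)$ for the first type and $(m-1)p^N$ for the second.
\item[\textup{(H)}] The algebra of all $X_F$ with $F\in L=e^u\OO$ and
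$F\omega^{(r)}$ exact. Here $m=2r$, the form $\omega\in e^u\Omega^2$ is
closed and nondegenerate, and $\iota_{X_F}\omega=-dF$.
For the first type, $\dim\g$ is $p^N-2$ if $\omega^{(r)}$ is exact and
$p^N-1$ otherwise. For the second type, it is $p^N-1$ if $p\mid r+1$ and
$p^N$ otherwise.
\item[\textup{(K)}] The derived algebra of the algebra $L\cong\OO$ of contact
fields of the standard contact form $\theta$, where $m=2r+1\ge3$.
Its codimension in $L$ is $1$ if $p\mid r+2$ and $0$ otherwise.
\end{enumerate}
\end{theorem}

In case (H) we put $\{F,G\}=X_F(G)$. For a derivation $D$, let
$\langle D\rangle$ be the span of $D,D^p,D^{p^2},\ldots$.

\begin{lemma}\label{lem:count}
Let $\mathcal A$ be a truncated polynomial algebra of dimension $p^n$.
A torus $\ft\subseteq\Der\mathcal A$ has $p^{\dim\ft}$ weights on
$\mathcal A$, each of multiplicity $p^{n-\dim\ft}$. Every derivation $D$ satisfies
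$\dim\ker D\ge p^{n-\dim\langle D\rangle}$.
\end{lemma}

\begin{proof}
Choose $n$ weight vectors whose differentials at the origin are independent.
Their monomials with exponents below $p$ form a basis, and the weight is an
$\mathbb F_p$-linear function of the exponent. This proves the first claim.
Write $D=D_s+D_n$, $a=\dim\langle D\rangle$ and $b=\dim\langle D_s\rangle$.
Then $\dim\ker D_s=p^{n-b}$ and $D_n^{p^{a-b}}=0$.
\end{proof}

\section{Construction of left-symmetric products}\label{sec:construction}

Consider the divergence-free vector field
\[
 \delta=\partial_1+x_1^{(q_1-1)}\partial_2+\cdots+
 x_1^{(q_1-1)}\cdots x_{m-1}^{(q_{m-1}-1)}\partial_m.
\]
It sends each nonconstant $x^{(a)}$ to its predecessor when the exponents are
ordered by $a_1+a_2q_1+\cdots$. So it is the lowering derivation of
$\OO\cong\OO(1;N)$. Hence $\ker\delta=\kk$, the algebra $\OO$ is
$\delta$-simple, and $x^{(\tau)}\notin\delta(\OO)$.
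The closed form $\zeta=x_m^{(q_m-1)}dx_m$ satisfies $\zeta(\delta)=x^{(\tau)}$.

\begin{proposition}\label{prop:WS}
The algebras in \textup{(i)--(iii)} of Theorem~A have left-symmetric products.
\end{proposition}

\begin{proof}
Each closed $1$-form $\eta$ gives a cocycle $X\mapsto\eta(X)$ with values
in $\OO$. The forms $dx_i$ give a bijective cocycle $W\to\OO^m$.

Let $\omega=e^udx_1\wedge\cdots\wedge dx_m$ be of the second type, with
$m\ge2$. This includes (iii). Choose $i$ with $c_i\ne0$. Then $\partial_i$
is injective on $e^u\OO$, so no nonzero $f\partial_i$ preserves $\omega$.
The forms $dx_j$, $j\ne i$, thus give an injective cocycle
$\g\to\OO^{m-1}$. It is bijective by dimension.

Let $\omega=\varphi\,dx_1\wedge\cdots\wedge dx_m$ with $\varphi\in\OO^\times$.
The submodule $\OO'=\{f:\int f\omega=0\}$ has dimension $p^N-1$.
The closed forms
\[
 \eta_i=dx_{i+1}-x_i^{(q_i-1)}dx_i\qquad(1\le i<m)
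\]
have common kernel $\OO\delta$. For $X\in\g$, the form
$\eta_i(X)\omega=\eta_i\wedge\iota_X\omega$ is exact. So they give a cocycle
$\g\to(\OO')^{m-1}$. If $X=f\delta\in\g$, then $\delta(f\varphi)=0$, so
$f\varphi$ is constant. This constant is $\int\zeta\wedge\iota_X\omega=0$.
The cocycle is therefore injective, and bijective by dimension.
\end{proof}

\begin{proposition}\label{prop:K3}
The algebra $K(3;\un)$ has a left-symmetric product.
\end{proposition}

\begin{proof}
Put $t=x_3+x_1x_2$ and $y=\delta(t)=x_2+x_1^{(q_1-1)}x_2^{(q_2-1)}$.
The triple $(x_1,y,t)$ is congruent to $(x_1,x_2,x_3)$ modulo $\fm^2$,
so it defines an admissible automorphism \cite[Proposition~1.8]{Sk}.
We may thus realize $\g=K(3;\un)$ by the form $\theta=dt-y\,dx_1$, for which
$\theta(\delta)=0$. The closed form
$\beta=\iota_\delta(dx_1\wedge dx_2\wedge dx_3)$ then equals
$\theta\wedge\gamma$, where $\theta,\gamma$ are part of a basis of $\Omega^1$.

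No nonzero multiple of $\theta$ is closed. Hence
\[
 M=\Omega^1/(\OO\theta\oplus d\OO\oplus\kk\zeta)
\]
is a $\g$-module of dimension $p^N=\dim\g$. The identity
$\iota_{[X,Y]}\beta=L_X\iota_Y\beta-L_Y\iota_X\beta+d\iota_Y\iota_X\beta$
shows that $X\mapsto\iota_X\beta$ is a cocycle with values in $M$.
Suppose $\iota_X\beta=f\theta+dg+a\zeta$. Evaluating on $\delta$ gives
$\delta(g)+ax^{(\tau)}=0$, so $a=0$ and $dg=0$. Then
$\theta(X)\gamma\in\OO\theta$, so $\theta(X)=0$. A contact field with this
property is zero.
\end{proof}

The next result is close to~\cite{BKK}. Our proof works for all $p>3$ and
uses Winter's toral switching~\cite{Wi}.

\begin{proposition}\label{prop:H}
The algebras in \textup{(iv)} of Theorem~A have nonsingular derivations, and
hence left-symmetric products.
\end{proposition}

\begin{proof}
Here $\OO=\kk\oplus\OO'$ with $\OO'=\{\OO,\OO\}\cong\g$. In the restricted
Lie algebra of Poisson derivations of $\OO$, choose a torus $\ft$ maximal
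subject to the condition that each weight space contains a unit $z_\alpha$.
Put $C=\OO^{\ft}$. It suffices to prove $C=\kk$, since a general element
of $\ft$ is then nonsingular on $\OO'$.

The centralizer $\fh$ of $\ft$ contains the $X_f$ with $f\in C$ and the fields
$z_\alpha^{-1}X_{z_\alpha}$. An $\fh$-stable ideal of $C$ therefore generates
a Poisson ideal of $\OO=\bigoplus z_\alpha C$. So $C$ is $\fh$-simple.
Suppose $C\ne\kk$. If $\fh$ acts nilpotently on $C$, it kills some
$0\ne f\in C\cap\OO'$. Then $f$ is Poisson central, hence constant, which
is impossible. So some toral $t\in\fh$ acts nontrivially on $C$.

Let $\fh_0$ be the stabilizer of $\fm\cap C$. We claim that $t$ can be chosen
outside $\fh_0$. Suppose $t\in\fh_0$, and let $f\in C$ be a $t$-eigenvector with
nonzero eigenvalue. By $\fh$-simplicity and the PBW theorem,
$(y_1\cdots y_sf)(0)\ne0$ for some $t$-eigenvectors $y_i\in\fh\setminus\fh_0$.
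One of them, say $y$, has nonzero eigenvalue. Jacobson's formula gives
\[
 (t+y)^{p^e}=t+y+y^p+\cdots+y^{p^e}.
\]
This element is not in $\fh_0$, because all terms except $y$ commute with $t$.
For large $e$ it is semisimple, hence a linear combination of toral
elements of $\fh$. This proves the claim.

A toral $t\in\fh\setminus\fh_0$ has a unit eigenvector in $C$ with nonzero
eigenvalue. Multiplying by its powers shows that each weight space of
$\ft+\kk t$ contains a unit. This contradicts maximality.
\end{proof}

\section{A dimension estimate and the classical algebras}\label{sec:classical}

Let $\fa$ be a Lie algebra with a finite descending $\mathbb Z$-filtration, and put
\[
 I_n=\sum_{i+j=n}[\fa_{(i)},\fa_{(j)}].
\]

\begin{lemma}\label{lem:estimate}
Let $V$ be an $\fa$-module, $h\ge1$, and $Y\ne0$ an $\fa_{(1)}$-stable
subspace. Suppose that $I_{h+1}Y=0$ and that $I_h$ acts on $Y$ by scalars
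$\lambda$. Let $B$ be the alternating form on $\gr\fa$ given by
$\lambda([x,y])$ when $\deg x+\deg y=h$, and by zero otherwise. Then
\[
 \dim V\ge p^{\frac12\rank B}.
\]
Suppose that equality holds, that $B$ vanishes on pairs of nonnegative
degree, and that $\gr_j\fa$ is spanned by $I_j$ and the radical of $B$
for each $j>h$. Then $I_{h+1}$ has a one-dimensional kernel on $V$.
\end{lemma}

\begin{proof}
Choose a homogeneous symplectic basis $a_i,b_i$ modulo the radical, with
$d_i=\deg a_i\ge h/2$, and lift it to $\fa$. The $a_i$ commute on $Y$, so they
have a common eigenvector $w\in Y$. Let $a_i'$ be $a_i$ minus its eigenvalue.

Assign weight $d_i$ to $b_i$ and weight $h-n$ to elements of $I_n$.
Taking a commutator lowers total weight by $h$. Moving a factor of negative
weight to the right, we see by induction on length that a product of total
weight at most $0$ kills $w$, unless all its factors have weight $0$.

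For exponents $\alpha,\beta$ with entries below $p$, put
$\|\alpha\|=\sum\alpha_id_i$ and $|\alpha|=\sum\alpha_i$. The vector
$(a')^\beta b^\alpha w=((\ad a)^\beta b^\alpha)w$ is a sum of products of
total weight $\|\alpha\|-\|\beta\|$ applied to $w$. It vanishes if
$\|\beta\|>\|\alpha\|$. If $\|\beta\|=\|\alpha\|$, each factor $b_j$ must
receive at least one $\ad a_i$. So it vanishes if $|\beta|<|\alpha|$, and
equals $\alpha!\,\delta_{\alpha\beta}w$ if $|\beta|=|\alpha|$.

Given a nontrivial combination of the $b^\alpha w$, take $\beta$ among its
exponents with $\|\beta\|$ maximal and then $|\beta|$ minimal. Applying
$(a')^\beta$ gives a nonzero vector. So the $b^\alpha w$ are independent, and
only the multiples of $w$ in their span are killed by all $a_i'$.
Under the last hypotheses we can choose all $a_i$ in $I_{h+1}$.
\end{proof}

\begin{proposition}\label{prop:classical}
A classical simple Lie algebra has no left-symmetric product.
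\end{proposition}

\begin{proof}
Let $q:\g\to M$ be a bijective cocycle. Let $\vartheta$ be the highest root, with
root vector $e_\vartheta$ and coroot $h_\vartheta$. The conjugates of $e_\vartheta$ span $\g$.

If a composition factor of $M$ is not restricted, we may assume that
$e_\vartheta$ has a nonzero eigenvalue on it. Apply Lemma~\ref{lem:estimate}
to the grading defined by $\vartheta^\vee$, with $h=2$. The form has rank
$2h^\vee-2$, where $h^\vee$ is the dual Coxeter number. So the factor has
dimension at least $p^{h^\vee-1}\ge5^{\rank\g}>\dim\g$, which is impossible.

By L\"ubeck's lists~\cite{Lu}, a nontrivial restricted simple module of
dimension at most $\dim\g$ is the adjoint module, or has highest weight
$\lambda$ with $\langle\lambda,\vartheta^\vee\rangle=1$, or is the symmetric square
of the natural module of $\mathfrak{sl}_n$, $n\ge3$, or its dual.
The module $M$ is not adjoint: derivations of $\g$ are inner or, for
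$\mathfrak{psl}_n$, induced by $\mathfrak{gl}_n$, and all of these are singular.

We claim that $e_\vartheta^3\widehat M=0$. If no symmetric square occurs,
the eigenvalues of $h_\vartheta$ lie in $\{0,\pm1\}$, and the claim follows.
Otherwise, by dimension, the other factors are trivial, natural or dual
natural. Then every weight of $\widehat M$ has at most two distinct
coordinates modulo $p$. If $\mu$ is a weight with
$\langle\mu,\vartheta^\vee\rangle=\pm2$, then $\mu\pm\vartheta$ has three. So
$e_\vartheta$ raises the $h_\vartheta$-eigenvalues within $\{-2,\ldots,2\}$ without
reduction modulo $p$, and the claim follows again. The same holds for every
conjugate $e$ of $e_\vartheta$.

Since $p\ge5$, the operator $1+te+t^2e^2/2$ on $\widehat M$ normalizes $\g$
and is unipotent on $\g$ and on $M$. It therefore preserves the polynomial
$P(w)=\det(x\mapsto xw)$ on the affine space $v+M$. Take a basis of $\g$
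consisting of such $e$. Applying the corresponding operators successively to $v$
defines a morphism $\kk^{\dim\g}\to v+M$ with differential $q$. It is dominant,
so $P$ is a nonzero constant. On the other hand, $\widehat M$ is restricted,
since $e^p\widehat M=0$ for all these $e$. So $h_\vartheta$ is semisimple on $\widehat M$
and kills some $w\in v+M$. Then $P(w)=0$, a contradiction.
\end{proof}

\section{Small modules for Hamiltonian and contact algebras}\label{sec:small}

In this section and the next, $\g$ has one of three types:
\begin{itemize}[leftmargin=3em]
\item[$\Hone$:] Hamiltonian of the first type, with $\omega^{(r)}$ exact;
\item[$\Htwo$:] Hamiltonian of the second type, with $r\ge2$;
\item[$\KK$:] contact, with $r\ge2$.
\end{itemize}
In types $\Htwo$ and $\KK$ we regard $\g$ as a subalgebra of $L$.
In type $\Hone$ we have $\g=\OO'/\kk$, where $\OO'=\{f:\int f\omega^{(r)}=0\}$.

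\subsection{Symplectization}
In types $\Htwo$ and $\KK$, put
\[
 \tO=\OO[s]/(s^p-1)=\bigoplus_{j\in\mathbb F_p}L_j,\qquad L_j=s^j\OO.
\]
In type $\Htwo$, take $s=e^u$, $\DD=\tO W$ and $\rho=r$. In type $\KK$, take
$s=1+x_{m+1}$, $\DD=W(m+1;(\un,1))$, $\omega=d(s\theta)$ and $\rho=r+1$.
In both cases $\DD$ is free of rank $2\rho$ over $\tO$, and $\omega$ is a symplectic
form on it. So $\tO$ is a Poisson algebra with
$\{L_i,L_j\}\subseteq L_{i+j-1}$ and Poisson center $\kk$. We have $L=L_1$ and
$\Omega^m\cong L_{-\rho}$.
Closed forms of degree $1$ in the $\mathbb F_p$-grading are exact. Hence every
Poisson derivation of degree $0$ in $\DD$ is $X_F$ for some $F\in L$.

The restricted Lie algebra $\DD_p$ generated by $\DD$ is spanned by $\DD$ and
the $\partial_i^{p^e}$, which have degree $0$ for $e\ge1$. In type $\Htwo$ we have
$\partial_i^{q_i}=c_iE$, where $E$ acts on $L_j$ as $j$. Let $\Theta$ be the
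tangent space of $\tO$ at the origin. Evaluation gives
\begin{equation}\label{eq:Dp}
 \DD_p/\DD\cong\Theta/\DD(0),\qquad \dim\DD_p/\DD=N+1-2\rho.
\end{equation}

\subsection{Filtrations and coinduced modules}
Give $x_1,\ldots,x_{2r}$ degree $1$. In type $\KK$, give $t=x_m$ degree $2$;
in the other types, omit all terms involving $t$. Write $|\tau|$ for the degree of
$x^{(\tau)}$. Let $\g_{(j)}$ consist of the elements of order at least $j+2$.
After a linear change of variables and a relabeling, $\gr\g$ has the bracket
\[
 \{f,g\}=\sum_{a\le r}(\partial_af\,\partial_{a'}g-\partial_{a'}f\,\partial_ag)
 +\Delta(f)\partial_tg-\Delta(g)\partial_tf,
 \qquad \Delta=2-\sum_{a\le2r}x_a\partial_a,
\]
where $a'=a+r$. It is spanned by all monomials if $\g=L$, and by those
other than $x^{(\tau)}$ otherwise, modulo $1$ in type $\Hone$.
Let $\fs\cong\mathfrak{sp}_{2r}$ be the span of the $x_ax_b$, $a,b\le2r$.

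Let $G\subseteq U(\g)$ be the span of all $x^{p^e}$, $x\in\g$. Every
$\g$-module is a restricted $G$-module, and $[G,G]=\g$. Let $G_0$ be the stabilizer
of $\fm$, and put $\g^0=\g\cap G_0$. The algebra $G_0$ has codimension $N$ and preserves each
$\g_{(j)}$.

For $1\le e<n_i$, choose $P_{i,e}\in G$ to be the $p^e$th power of an element
of $\g$ of degree $-\deg x_i$, with leading term $\partial_i^{p^e}$. Put
\[
 \fa=\g\oplus\bigoplus\kk P_{i,e},\qquad
 \deg P_{i,e}=-p^e\deg x_i,\qquad \Gamma=\gr\fa.
\]
The algebra $\Gamma_{<0}$ is nilpotent of class at most $2$. Its image $T$ in
$\Der\OO$ has dimension $N$ and is generated, as a restricted algebra, by
$\Gamma_{-1}$. The $u(T)$-module $\OO$ is free on $x^{(\tau)}$.
Let $D_a$, $a\le2r$, be the vector fields that commute with $T$ and agree with
$\partial_a$ at the origin. Thus $D_a=\partial_a$ in the Hamiltonian types, and
$D_a=\partial_a\pm x_b\partial_t$ in type $\KK$, with $x_b$ the variable paired with $x_a$.
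They generate another copy of $u(T)$ over which $\OO$ is free.

For a restricted $G_0$-module $U$, put $\CC(U)=\Hom_{u(G_0)}(U(\g),U)$. This is a
free $\OO$-module with a compatible $\g$-action and fiber $U$ at the origin.
A $G_0$-map $V\to U$ extends uniquely to a $\g$-map $V\to\CC(U)$. In particular,
every free $\OO$-module with a compatible action is coinduced from its fiber.
If $\dim U=1$, we call $\CC(U)$ a \emph{line module}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item We have $G_0/\g_{(1)}=\fs\oplus\fz$ with $[\fs,\fz]=0$. In types $\Htwo$ and
$\KK$, some $\varepsilon\in G_0$ acts on $\gr\OO$ and $\gr\g$ by the degree.
\item The $G_0$-module $\g^0/([\g_{(0)},\g_{(0)}]+\g_{(1)})$ is zero in type $\Hone$.
In type $\Htwo$ it is $L/\fm L$, and is spanned by a commutator in $G_0$.
In type $\KK$ it is spanned by $\varepsilon$, which is central in $G_0/\g_{(1)}$.
\item If $\g=L$, then $[\g_{(1)},\g_{(1)}]$ contains the last term
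$\g_{(|\tau|-2)}$ of the filtration.
\item A cocycle $q:\g\to\OO$ with $q(\g^0)\subseteq\fm$ is given by a closed $1$-form.
\end{enumerate}
\end{lemma}

\begin{proof}
(i), (ii) The algebra $G_0$ acts on $\Gamma_{-1}$ by conformal symplectic maps, so
it acts on $\fs$ by inner derivations. In type $\KK$, take $\varepsilon=t$; the
assertions follow from the action on $\Gamma_{-1}$.
In type $\Htwo$, the $p$th powers of the fields $X_F$ span $\DD_p/\DD$, and the
$X_F(0)$ span $\DD(0)$. So some element of $G$ acts on $\tO$ as $E+X$ with $X\in\fm W$.
It induces a derivation of $\gr\g$ that is the identity on the constant $1$.
Multiplying by $-2$ and correcting by $\g_{(0)}$ gives $\varepsilon$. Finally,
$\g^0=\{F\in\g:dF(0)=0\}$, and $\varepsilon$ acts on $L/\fm L$ as $-2$.

(iii) In type $\KK$, integration by parts gives
$\int\{f,g\}=(2r+4)\int f\partial_tg$, which suffices.
In type $\Htwo$, identify $\g^*$ with $L_{-r-1}$ by $\int\varphi F\omega^{(r)}$.
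Suppose that $\varphi(0)\ne0$ and that $\varphi$ annihilates $[\g_{(1)},\g_{(1)}]$.
Then $\{F,\varphi\}$ has order at least $|\tau|-2$ for all $F\in\g_{(1)}$.
Comparing $F$ with $x_aF$, we obtain the same bound for all $F\partial_i\varphi$.
Choose $i$ with $c_i\ne0$. Since $p\nmid r+1$, the series $\varphi$ contains
$x_i^{(q_i)}$. For $F=sx_b^{(3)}$ with $b\ne i$, the order of $F\partial_i\varphi$
is at most $q_i+2<|\tau|-2$. This is a contradiction.

(iv) Extend $q$ linearly to $\OO\otimes\g$. On the kernel of the surjection
$\OO\otimes\g\to W$, this extension commutes with $\g$, by the cocycle identity.
The image of that kernel is thus a $\g$-stable ideal inside $\fm$, hence zero.
So $q$ is given by a $1$-form, which is closed by the cocycle identity.
\end{proof}

By (iv), a line module whose fiber is killed by $\g^0$ has the form $e^{w}\OO$,
where $dw$ is a closed $1$-form.

\subsection{Simple modules}

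\begin{proposition}\label{prop:height}
Let $V$ be a simple $\g$-module with $\dim V\le\dim\g$, and $Y$ a simple
$G_0$-submodule. Then either $\g_{(1)}Y=0$, or $\dim Y=1$ and $\dim V=p^N$.
\end{proposition}

\begin{proof}
Form the $G_0$-stable spaces $I_n$ in $\fa$. Call $\g$ \emph{exceptional} if it has
type $\Htwo$ and equals $L$. Every element of $\Gamma_j$, $j\ge1$, lifts to $I_j$,
except for the multiples of $x^{(\tau)}$ in the exceptional case.
By Lemma~\ref{lem:basic}(iii), $I_1=\g_{(1)}$.

Suppose $I_1Y\ne0$, and let $h$ be maximal with $I_hY\ne0$. For $x\in I_h$ we have
$(\ad x)^2G_0\subseteq I_{h+1}$, so $x^p$ is scalar on $Y$. The commuting operators from $I_h$
thus have a single eigenvalue $\lambda$, and $\lambda\ne0$ by Engel's theorem.
Lemma~\ref{lem:estimate} applies to the $\lambda$-eigenspace. The form $B$ is a
$2$-cocycle on $\Gamma$. So its radical $\RR$ is a subalgebra, and $B$ is $\RR$-invariant.

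\emph{Step 1: one of $\Gamma_{-1}$, $\Gamma_0$ is not contained in $\RR$.}
If $\g$ is not exceptional, $\lambda$ is a nonzero form on $\Gamma_h$. We have
$[\Gamma_{-1},\Gamma_{h+1}]=\Gamma_h$ unless $\Gamma_h$ is the highest component.
That component is the natural $\fs$-module, or a line on which $\varepsil{}$ acts
as $-2r-4\ne0$ in type $\KK$. This gives the claim.

If $\g$ is exceptional, extend $\lambda$ to $\varphi\in\g^*=L_{-r-1}$. Let
$\bar\varphi$ be the lowest nonconstant homogeneous term of the series $\varphi$.
The value of $\varphi$ on $[x,F]$ is $-\int x(\varphi)F\omega^{(r)}$. Comparing
orders gives $h=|\tau|-2-\deg\bar\varphi$ and
\begin{equation}\label{eq:B}
 B(x,f)=-\int x(\bar\varphi)f\,\omega(0)^{(r)}\qquad(x\in\Gamma,\ f\in\gr\g).
\end{equation}
Hence $\Gamma_{-1}\not\subseteq\RR$.

\emph{Step 2: the rank of $B$.}
Choose homogeneous $\ell_1,\ldots,\ell_N\in\Gamma_{<0}$ whose images form a basis of
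$T$, such that $\ell_1,\ldots,\ell_k$ lie in $\RR$ and $k$ is maximal.
Let $R_0$ be the codimension of $\RR\cap(\Gamma_0+\cdots+\Gamma_h)$ in
$\Gamma_0+\cdots+\Gamma_h$. Then
\begin{equation}\label{eq:rank}
 \rank B\ge2(N-k)+R_0.
\end{equation}
The elements $\ell_1^{a_1}\cdots\ell_N^{a_N}x^{(\tau)}$, $0\le a_i<p$, form a basis of
$\OO$. Let $y\notin\RR$ be one of them, and write $y=\ell_1^{a_1}\cdots\ell_k^{a_k}x$.
Applying these factors one at a time gives a chain from $x$ to $y$. Its members
have distinct degrees and lie in $\Gamma\setminus\RR$, except that $x=x^{(\tau)}$
may fail to lie in $\Gamma$. At most two members in $\Gamma$ have degree above $h$,
because
\[
 B([\ell_i,[\ell_j,f]],D)=B(f,[\ell_j,[\ell_i,D]])=0
 \qquad(i,j\le k,\ D\in\Gamma_{<0}).
\]

If $\Gamma_{-1}\not\subseteq\RR$, take $y\in\Gamma_{-1}$. Then $k<N$, one $a_i$
equals $p-2$, and the others equal $p-1$. So $x\ne x^{(\tau)}$ and
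$R_0\ge(p-1)k-3\ge4k-3$. If moreover $k=1$ and $r\ge2$, there are two such $y$ with
$a_1=p-1$ that are independent modulo $\RR$. Their chains are independent modulo
$\RR$, so $R_0\ge2(p-3)\ge4$.
If $\Gamma_{-1}\subseteq\RR$, then $k\ge2r$. Taking $y\in\Gamma_0$, we have
$\sum_i(p-1-a_i)\le2$, and so $R_0\ge(p-1)k-4\ge4k-4$.

In all cases $R_0\ge2k-1$, and $R_0\ge2k+1$ if $r\ge2$ and $k\ge1$.

\emph{Step 3.}
Since $\rank B$ is even, \eqref{eq:rank} gives $\dim V\ge p^N$. So type $\Hone$ is excluded,
$\dim V=p^N$, and $k=R_0=0$. In the exceptional case, $x^{(\tau)}\in\RR$.
Otherwise, by~\eqref{eq:B}, $\bar\varphi$ would contain some $x_i^{(p^e)}$, so
$\fs\bar\varphi\ne0$ and $R_0>0$. The last assertion of
Lemma~\ref{lem:estimate} now gives $\dim Y=1$.
\end{proof}

In the Hamiltonian types, put $\Omega_h^j=\Omega^j$. In type $\KK$, put
\[
 \Omega_h^1=\Omega^1/\OO\theta,\qquad
 \Omega_h^2=\Omega^2/(\theta\wedge\Omega^1+\OO d\theta),
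\]
as in Rumin's complex~\cite{Ru}. The closed $1$-forms map isomorphically onto the
kernel of $d:\Omega_h^1\to\Omega_h^2$. Indeed, a class in the kernel has a unique
representative $\nu$ with $d\nu=\theta\wedge\gamma$. Then $d\theta\wedge\gamma\equiv0$
modulo $\theta$, so $\gamma\in\OO\theta$ because $r\ge2$. The same holds after
twisting by $e^w$.

Let $h_0=\sum_{a\le r}x_ax_{a'}\in\fs$. Its eigenvalues are $\pm1$ on the natural module,
and lie in $\{0,\pm2\}$ on $\fs\oplus\fz$ and on the fiber of $\Omega_h^2$.

\begin{theorem}[Theorem B(i)]\label{thm:small}
Let $V$ be a nontrivial simple $\g$-module with $\dim V\le\dim\g$. Then $V$ is
a line module, or $d\Omega^{m-1}$, or $\OO/\kk$, or a submodule of codimension one in
$\OO/\kk$. The last case requires $\OO\cong\Omega^m$.
\end{theorem}

\begin{proof}
Let $U$ be any simple $G_0$-quotient of $V$, so that $V\subseteq\CC(U)$. By
Proposition~\ref{prop:height} applied to $V^*$, either $V$ is a line module or
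$\g_{(1)}U=0$. Assume the latter. Filtering by order of vanishing gives
$\gr\CC(U)=\OO\otimes U$, and $\gr V$ is a $\Gamma$-submodule containing $1\otimes U$.
In type $\KK$, the element $\varepsilon$ acts on $U$ by a scalar $\mu$.

\emph{Step 1: $\fs U=0$.}
The degree-one part of $\gr V$ is nonzero, since otherwise $\gr V=1\otimes U$ and
$\g_{(1)}V=0$. The degree-one part of $\OO\otimes U$ is a simple $G_0$-module.
So $\gr V$ contains every $x_a\otimes u$. It then contains
\[
 f\cdot(x_a\otimes u)-(x_af)\cdot(1\otimes u)=\pm D_bf\otimes u
 \qquad(\deg f\le|\tau|-2),
\]
where $x_b$ is paired with $x_a$. Thus $(\OO\otimes U)/\gr V$ lies in the three highest
degrees. It is killed by $\Gamma_3$, hence by the ideal generated by $\Gamma_3$,
hence by $T$. So its dimension is at most $\dim U$.

It follows that $\dim U=1$ and that $V$ has codimension at most one in
$\LL=\CC(U)$. If the codimension is one, $\LL^*\cong\Hom_\OO(\LL,\Omega^m)$ has a
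nonzero invariant. This is an isomorphism $\LL\to\Omega^m$ taking $V$ to
$d\Omega^{m-1}$. The same argument applies to every submodule of $\OO$ on which
$\g$ acts nontrivially.

\emph{Step 2: if $\fs U\ne0$, then $U$ is the natural $\fs$-module.}
Let $\sigma^{ab}$ be the action of $x_ax_b/2$ on $U$. Then
\begin{equation}\label{eq:Q}
 f\cdot(1\otimes u)=\sum_{a,b}D_aD_bf\otimes\sigma^{ab}u+\mu\,\partial_tf\otimes u,
\end{equation}
since both sides commute with $T$ and agree at the origin. Filter by the power
of a fixed $D_a$. The leading term of~\eqref{eq:Q} is $D_a^2\otimes\sigma^{aa}$.
If $\rank\sigma^{aa}\ge2$, this gives $\dim V\ge2(1-2/p)p^N-2>p^N$, which is false.

So each of the $r$ commuting long-root subalgebras $\mathfrak{sl}_2$ acts on $U$ as the
sum of a trivial module and at most one two-dimensional module. Hence the nonzero
weights of $U$ are weights of the natural module, with multiplicity one. The zero
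weight space is killed by $\fs$, so it vanishes by simplicity. Thus $U$ is natural.

\emph{Step 3: in type $\KK$, this forces $\mu=1$.}
In suitable bases, \eqref{eq:Q} is the matrix operator
$Q_{ab}=D_aD_b+\kappa[D_a,D_b]$. Here $\kappa=0$ exactly when $\mu=1$, as one sees by
computing Lie derivatives of the $dx_a$ in $\Omega^1_h$. Relabel so that
$Z=[D_1,D_2]\ne0$ and $D_3$ commutes with $D_1$ and $D_2$. For $g\in\OO$, put
\[
 f_1=-(D_1D_2+(\kappa-2)Z)g,\qquad f_2=D_1^2g.
\]
Then $Q_{11}f_1+Q_{12}f_2=0$ and $Q_{31}f_1+Q_{32}f_2=-\kappa D_1D_3Zg$.
If $\kappa\ne0$, we obtain the contradiction
\[
 \dim V\ge\rank D_1^2+\rank D_1D_3Z-2
 \ge\bigl((1-2/p)+(1-1/p)^3\bigr)p^N-2>p^N.
\]

\emph{Step 4.}
By Lemma~\ref{lem:basic}(ii) and (iv), we now have $V\subseteq e^w\Omega_h^1$ for some
closed form $dw$. If $dV\ne0$, then $V$ has a simple $G_0$-quotient that is a
subquotient of the fiber of $e^w\Omega_h^2$. By the eigenvalues of $h_0$, it is not the
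natural module. So Steps~1 and~2, applied to this quotient, finish the proof.

If $dV=0$, then $V$ consists of closed forms. As $\g$ acts trivially on cohomology,
$V\subseteq d(e^w\OO)$. This module is $e^w\OO$ or $\OO/\kk$, and Step~1 applies to
$V$ or to its preimage in $\OO$.
\end{proof}

\section{Cocycles of Hamiltonian and contact algebras}\label{sec:cocycles}

\subsection{Reduction to derivations}
Put $\Gamma_+=\bigoplus_{j\ge1}\Gamma_j$. By a \emph{high variable} we mean a monomial
$z=x_i^{(p^e)}$ with $e\ge1$.

\begin{lemma}\label{lem:generators}
Let $h\ge3$, and let $\lambda\ne0$ be a linear form on $\Gamma_h$ vanishing on
$[\Gamma_+,\Gamma_+]$ and on $x^{(\tau)}$. Let $x^{(c)}$ have the least
$t$-exponent among the monomials on which $\lambda\ne0$. Then $x^{(c)}$ is $z$ or
$x_az$, with $z$ a high variable and $a\le2r$.
\end{lemma}

\begin{proof}
Let $J\subset\OO$ be the ideal of elements of order at least $3$. The bracket satisfies
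\[
 \{fg,k\}+\{gk,f\}+\{kf,g\}=\{fgk,1\}.
\]
Take $f,g\in J$, and $k$ linear or in $J$. This gives $\lambda(D_aJ^2)=0$ and
$\lambda(\partial_tJ^3)=0$. Since $c\ne\tau$, the second equation shows that
$c_a<q_a-1$ for some $a\le2r$. For every such $a$, minimality gives
$\lambda(D_ax^{(c+e_a)})=\lambda(x^{(c)})\ne0$, so $x^{(c+e_a)}\notin J^2$.

Factor $x^{(c+e_a)}$ according to the base-$p$ digits of its exponents. It has
degree at least $6$ and involves $x_a$. If it had no high factor, we could split off
a factor of degree $3$. So it is a multiple of $zy$, with $z$ high and $\deg y\le2$.
If $y$ involves $x_a$, we are done. Otherwise $x^{(c)}$ is a multiple of
$x_a^{(p^e-1)}y$. Choose $b\le2r$ with $b\ne a$. Then $c_b\le2$, and
$x^{(c+e_b)}\in x_a^3J\subseteq J^2$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:cocycles}
\begin{enumerate}
\item In types $\Htwo$ and $\KK$, a cocycle with values in a line module $\LL$ is a
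coboundary unless $\LL\cong L_j$ with $j\in\{0,1\}$. For these $j$, every cocycle is
the restriction of a Poisson derivation in $\DD_p$ of degree $j-1$.
\item In types $\Htwo$ and $\KK$, every cocycle $\g\to\OO/\kk$ is induced by a Poisson
derivation in $\DD$ of degree $-1$.
\item In type $\Hone$, every cocycle $\g\to\OO/\kk$ is induced by $D-a$, where
$D\in W_p$, $a\in\kk$ and $L_D\omega=a\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard the cocycle $q$ as taking values in $\CC(U)$. This is $\LL$ in (i), and
$\Omega_h^1\supseteq d\OO$ in (ii) and (iii). Extend $q$ to $G$ by $q(y)=yv$.
Evaluation at the origin gives a cocycle $c:G_0\to U$. If $c$ is a coboundary,
so is $q$, by the universal property of $\CC(U)$.

If $x\in\g_{(1)}$ acts nontrivially on $U$, then $\dim U=1$. A high power $x^{p^e}$
is then central and invertible on $U$, so $c$ is a coboundary. Assume therefore
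$\g_{(1)}U=0$. We subtract cocycles of the stated form until a coboundary remains.
Note that a closed $1$-form of degree $0$ on $\tO$ corresponds under $\omega$ to a
Poisson derivation of degree $-1$. In type $\KK$, the form $ds/s$ gives a nonzero
multiple of the cocycle $f\mapsto\partial_tf$.

\emph{Step 1: we can arrange $c(\g_{(1)})=0$.}
Suppose that $h\ge1$ is maximal with $c(\g_{(h)})\ne0$. Then $c$ induces a $G_0$-map
$\lambda:\Gamma_h\to U$. It vanishes on $[\Gamma_+,\Gamma_+]$, and on $x^{(\tau)}$ by
Lemma~\ref{lem:basic}(iii). We lower $h$ in each case.

Let $h\le2$. For $2\le j\le4$, the space $S^j$ of forms of degree $j$ in
$x_1,\ldots,x_{2r}$ is spanned by powers $l^j$ of linear forms. We have
$l^j\in(\ad l^2)^2S^j$, while $l^2$ has square zero on $U$. So $\lambda$ kills $S^3$,
$S^4$ and $tS^2$. It also kills $t^2=\{x_1t,x_{1'}t\}$. Hence the type is $\KK$, $h=1$,
and $U$ is natural. Subtract a multiple of $f\mapsto d\partial_tf$.

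Let $h\ge3$ and $\dim U=1$. Then $\lambda$ is $\fs$-invariant, so it kills the monomials
$x_az$. The forms $f\mapsto(\partial_i^{p^e}f)(0)$ are also $\fs$-invariant and kill
$[\Gamma_+,\Gamma_+]$. By Lemma~\ref{lem:generators}, $\lambda$ is a combination of them.
It is thus the leading term of a cocycle $F\mapsto PF$ into $L$, where $P$ is a
combination of the $P_{i,e}$. Equivariance gives $U\cong L/\fm L$, and we subtract this cocycle.

Let $h\ge3$ and let $U$ be natural. Lemma~\ref{lem:generators} gives
$h\equiv-2$ or $-1\pmod p$. In types $\Htwo$ and $\KK$, the action of $\varepsilon$ gives
$h\equiv1$, which is impossible. In type $\Hone$, the lemma and $\fs$-equivariance
show that $\lambda$ is the leading term of some $F\mapsto d(PF)$. We subtract it.

\emph{Step 2: $\dim U=1$.}
Use Lemma~\ref{lem:basic}(ii). If $\g^0U\ne0$, the type is $\KK$ and the central element
$\varepsilon$ is invertible on $U$. So $c$ is a coboundary. Otherwise $c|_{\g^0}$ is a
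$G_0$-map. If it is nonzero, then $\LL=L_0$ in type $\KK$ and $\LL=L_1$ in type $\Htwo$.
We remove it by subtracting a multiple of $f\mapsto\partial_tf$ or of
$F\mapsto\varepsilon F$, respectively. Now $c$ factors through the abelian algebra
$G_0/\g^0$. It is a coboundary unless $U$ is trivial, and then
Lemma~\ref{lem:basic}(iv) applies. Coboundaries in $L_j$ come from Hamiltonian fields,
so (i) follows.

\emph{Step 3: $U$ is natural.}
The element $h_0$ is invertible on $\Hom(\fs\oplus\fz,U)$, so $c$ is a coboundary.
Thus $q(x)=L_x\nu$ for some $\nu\in\Omega_h^1$, and $d\nu\in\Omega_h^2$ is $\g$-invariant.
An invariant is determined by its value at the origin, which is killed by $G_0$.
In types $\Htwo$ and $\KK$, the element $\varepsilon$ acts on this fiber as $2$. So $\nu$ is
represented by a closed form, and $q(x)=d(\nu(x))$. In type $\Hone$ we get $d\nu=a\omega$.
The field $X$ with $\iota_X\omega=\nu$ then satisfies $L_X\omega=a\omega$ and
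$q(F)=d(XF-aF)$.
\end{proof}

\subsection{Kernels of derivations}

\begin{proposition}\label{prop:kernel}
In types $\Htwo$ and $\KK$, let $X\in\DD_p$ be a homogeneous Poisson derivation.
Write $C=\ker X=\bigoplus C_j$, with $C_j\subseteq L_j$.
\begin{enumerate}
\item If $\deg X=0$, then $\dim C_1\ge3$.
\item If $\deg X=-1$, then $C_1\ne0$.
\item If $\deg X=-1$, the space $K(X)=\{F\in L:XF\in\kk\}$ has dimension at least $2$,
and at least $3$ if $\rho\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $d=\dim(\langle X\rangle\cap\DD)$. This intersection consists of fields $X_F$ with
$F\in C_1$, so $\dim C_1\ge d$. By~\eqref{eq:Dp},
$\dim\langle X\rangle\le N+1-2\rho+d$. The grading derivation of $\tO$ commutes with $X$.
It is not Poisson, so it is not in $\langle X\rangle$. Adjoining it to the torus
$\langle X_s\rangle$ in the proof of Lemma~\ref{lem:count}, we get
\[
 \dim C_1\ge p^{N-\dim\langle X\rangle}\ge p^{2\rho-1-d}.
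\]
As $\rho\ge2$, one of the two bounds is at least $3$.

(ii) Put $A=\langle X\rangle=\kk X\oplus\langle X^p\rangle$. The second summand has
degree $0$, and meets $\DD$ in fields $X_F$ with $F\in K(X)$. Hence
\begin{equation}\label{eq:C}
 \dim A\le N+2-2\rho+\dim K(X),\qquad \dim C\ge p^{2\rho-1-\dim K(X)}.
\end{equation}
Suppose $C_1=0$. Then $X:L_1\to L_0$ is bijective, so $K(X)=\kk F$ with $XF=1$.
Thus $A\cap\DD\subseteq\kk X+\kk X_F$ and $\omega(X,X_F)=1$. By~\eqref{eq:Dp}, evaluation
is injective on $A$, and $A(0)\cap\DD(0)$ is a line or a symplectic plane.

The infinitesimal group with restricted Lie algebra $A$ therefore acts freely on
$\operatorname{Spec}\tO$, which is a torsor over $\operatorname{Spec}C$ \cite[\S12]{Mu}.
So the differentials of elements of $C$ at the origin span the annihilator of $A(0)$.
Since $\rho\ge2$, their restrictions to $\DD(0)$ do not form an isotropic space.
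Hence there are $f\in C_i$ and $g\in C_j$ such that $\{f,g\}\in C_{i+j-1}$ is a unit.
If $i+j\ne1$, a power of this unit lies in $C_1$. If $i+j=1$, then $fg\in C_1$, and
$fg\ne0$ because $df$ and $dg$ are independent at the origin. Both cases contradict $C_1=0$.

(iii) The Poisson derivations of degree $-1$ in $\DD$ form a $\g$-module. Let $\mathcal U$ be the
dense open subset on which $\dim C_1$ and $\dim K(X)$ are minimal. It suffices to
prove the bound for one $X\in\mathcal U$. The spaces $C_1$ form a vector bundle over
$\mathcal U$; let $S\subseteq L$ be their sum. For $y\in\g$ and $F\in C_1$, we have
\[
 (X+\epsilon[y,X])(F+\epsilon\,yF)=0\qquad\text{over }\kk[\epsilon]/(\epsilon^2).
\]
Since $\mathcal U$ is reduced, this gives $yF\in S$. So $S$ is a submodule, nonzero by (ii),
and therefore $S\not\subseteq\fm L$. Choose $X\in\mathcal U$ for which $C_1$ contains a unit.
Then all $C_j$ have equal dimension, and \eqref{eq:C} gives
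$\dim K(X)\ge\dim C_1\ge p^{2\rho-2-\dim K(X)}$. Both bounds follow.
\end{proof}

\begin{theorem}\label{thm:HK}
An algebra of type $\Hone$, $\Htwo$ or $\KK$ has no left-symmetric product.
\end{theorem}

\begin{proof}
Otherwise Lemma~\ref{lem:cocycle} gives a surjective cocycle $q:\g\to V$, where $V$ is
one of the modules in Theorem~\ref{thm:small}.

\emph{Types $\Htwo$ and $\KK$.}
Put $k=p^N-\dim V$. A subspace of $L$ that meets $\g$ in $\ker q$ has dimension at most $k$.
If $V\subseteq\OO/\kk$, then $k=1$, or $k=2$ and $p\mid\rho$.
Propositions~\ref{prop:cocycles}(ii) and~\ref{prop:kernel}(iii) give a contradiction.

In the remaining cases $V$ has codimension $k\le1$ in a line module $\LL\not\cong\OO$.
Propositions~\ref{prop:cocycles}(i) and~\ref{prop:kernel}(i) exclude $\LL=L_1$.
So $q(x)=x\nu$ for some $\nu\in\LL$. For general $\nu$ the kernel is no larger, so we
may assume that $\nu$ generates $\LL$ over $\OO$. If $k=0$, then $\g=L$ and
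$x\mapsto(x\nu)/\nu$ is an injective cocycle into $\OO$. This contradicts
Propositions~\ref{prop:cocycles}(i) and~\ref{prop:kernel}(ii).
If $k=1$, then $\LL=L_{-\rho}$ with $p\nmid\rho$. Some power $F$ of $\nu$ lies in $L$
and has the same centralizer as $\nu$. Proposition~\ref{prop:kernel}(i) for $X_F$ gives
a contradiction.

\emph{Type $\Hone$.}
Here $V=\OO'/\kk$, and $q=D-a$ is bijective, with $D$ as in
Proposition~\ref{prop:cocycles}(iii). Let $\alpha$ be the weight of $\omega$ for the
torus $\ft=\langle D_s\rangle$. Then $\alpha$ does not occur in $\OO'/\kk$. The weights
of $\kk$ and $\OO/\OO'$ are $0$ and $-r\alpha$. By Lemma~\ref{lem:count}, $\alpha$ has
multiplicity $p^{N-\dim\ft}$ in $\OO$. So $\dim\ft=N$, the multiplicity is one, and
$\alpha=-r\alpha\ne0$. In particular $r\ge2$.

Now $\ft\cap W$ has dimension at least $2r$, so it contains $2r-1$ independent fields
$\xi$ that kill $\omega$. Each $\iota_\xi\omega$ is closed of weight $\alpha\ne0$.
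It is exact, because $W_p$ acts trivially on cohomology. Thus $\alpha$ has multiplicity
at least $2r-1>1$ in $\OO$, a contradiction.
\end{proof}

\section{Melikyan algebras}\label{sec:melikyan}

Let $p=5$ and $m=2$. The Melikyan algebra is $\g=\MM=\OO\oplus W\oplus\widetilde W$,
where $\widetilde W$ is a copy of $W$. Its brackets are those of $W$ and
\begin{gather*}
 [D,f]=D(f)-2\dv(D)f,\qquad [D,\tilde X]=\widetilde{[D,X]}+2\dv(D)\tilde X,\qquad
 [f,\tilde X]=fX,\\
 [f_1\tilde\partial_1+f_2\tilde\partial_2,\,g_1\tilde\partial_1+g_2\tilde\partial_2]=f_1g_2-f_2g_1,\\
 [f,g]=2(g\partial_2f-f\partial_2g)\tilde\partial_1+2(f\partial_1g-g\partial_1f)\tilde\partial_2.
\end{gather*}
It has dimension $5^{N+1}$. It is graded so that $\xi_i=\tilde\partial_i$, $z=1\in\OO$ and
$\partial_i$ have degrees $-1$, $-2$ and $-3$, and multiplication by $x_i$ adds $3$.
Thus $\g_0=\mathfrak{gl}_2$, and $\g_1$ is spanned by $x_1,x_2$.
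Let $T_0$ be the span of the $\partial_i^{5^e}$, $0\le e<n_i$. Then
$\Der\g=\g+T_0$ \cite[\S7.1]{St}, so $\dim\Der\g/\g=N-2$.

For $c\in\kk^2$, put $u=c_1x_1^{(q_1)}+c_2x_2^{(q_2)}$ and $\MM_c=e^u\MM$. The same
formulas make $\MM_c$ a $\g$-module on which $\partial_i^{q_i}$ acts as $c_i$.
It is simple, because its associated graded module is the adjoint module.

\begin{theorem}[Theorem B(ii)]\label{thm:melikyan}
Every nontrivial simple $\g$-module $V$ with $\dim V\le5^{N+1}$ is isomorphic to some $\MM_c$.
\end{theorem}

\begin{proof}
Let $Y$ be a simple $\g_{(0)}$-submodule.

\emph{Step 1: $\g_{(1)}Y=0$.}
Otherwise, as in Proposition~\ref{prop:height}, we obtain $0\ne\lambda\in\g_h^*$ with
$h\ge1$ and a form $B$ on $\fa=\g+T_0$. Define $\RR$ and $R_0$ as before, and put
$k=\dim(\RR\cap\fa_{<0})$ and $k_0=\dim(\RR\cap T_0)$. Then
$\rank B=2(N+3-k)+R_0$. By Lemma~\ref{lem:estimate}, the inequality $R_0\ge2k-3$
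gives a contradiction, so we prove it. The module $\g$ is free over $u(T_0)$.
As $T_0$ is central in $\fa_{<0}$, a chain formed with elements of $\RR\cap T_0$ has at most
one member of degree above $h$.

Suppose $\g_{-1}\not\subseteq\RR$. Then $k\le k_0+2$. If $k_0=0$, then $k\le1$, since
$[z,\xi_i]=\partial_i$. If $k_0\ge1$, a chain of $4k_0$ steps ends in
$\g_{-1}\setminus\RR$. So $R_0\ge4k_0-1\ge2k-3$.

Suppose $\g_{-1}\subseteq\RR$. Then $k=N+3$, and $\lambda$ kills $[T_0,\g]$. The
$\g_0$-module $\g/[T_0,\g]$ has no trivial quotient, so some $x_i\partial_j$ is not in $\RR$.
A chain with $4N$ members ends there. All of them have degree at most $h$, so
$R_0\ge4N\ge2k-3$.

\emph{Step 2: the module $Y$.}
Write $(a,b)$ for the simple $\mathfrak{gl}_2$-module of dimension less than $5$ with a
vector killed by $x_1\partial_2$ on which $x_1\partial_1$ and $x_2\partial_2$ act as $a$ and $b$.
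For example, $\g_{-1}=(2,1)$, and the highest component of $\g$ is $(1,0)$.

For a nontrivial simple $\g_0$-module $X$, let $\Lambda(X)=\bigoplus_{j\ge0}\Lambda_j$
be the graded simple $\g$-module with $\Lambda_0=X$ and
$\Lambda_{j+1}=\g_{-1}\Lambda_j$. Both $\Lambda_1$ and $\Lambda_2$ are nonzero, since
$\g_{-3}$ acts nontrivially. We claim that $\dim\Lambda(X)>5^{N+1}$ unless $X=(1,0)$.

The positive part of $W$ kills $\Lambda_0,\Lambda_1,\Lambda_2$. So each $\g_0$-composition
factor $X'$ of these spaces gives a $W$-composition factor of $\Lambda(X)$, namely the
simple graded quotient of $u(T_0)\otimes X'$. By Shen's theorem~\cite{Sh}, this induced
module is simple unless it is $\Omega^0$, $\Omega^1$ or $\Omega^2$. These cases are
$X'=(-1,-1)$, $(0,-1)$ and $(0,0)$, with simple quotients of dimension $5^N-1$, $5^N-1$ and $1$.
Define an additive function $\varrho$ by $\varrho(X')=\dim X'$, except that
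$\varrho(0,-1)=1$ and $\varrho(0,0)=0$. Since $6(5^N-1)>5^{N+1}$, it suffices to show
\[
 \varrho(\Lambda_0)+\varrho(\Lambda_1)+\varrho(\Lambda_2)\ge6.
\]

If $\dim X=5$, this holds because $\g_{-1}\otimes X$ has no trivial quotient. Let $X=(a,b)$,
with highest vector $y$. Then $\g_{-1}\otimes X$ has a summand of highest weight
$(a+2,b+1)$ and, if $\dim X>1$, one of highest weight $(a+1,b+2)$. Since
$[x_i,\xi_j]=x_i\partial_j$, the first survives in $\Lambda_1$ exactly when $b\ne0$, and the
second exactly when $a\ne-1$. There are four cases.
\begin{itemize}[leftmargin=2em]
\item If $\dim X=4$, one summand survives, so $\varrho(\Lambda_1)\ge3$.
\item If $\dim X=3$ and $b\ne0$, then $\varrho(\Lambda_1)\ge4$. If $b=0$, then
$\Lambda_1=(3,2)$, and $\Lambda_2$ is a nonzero quotient of $(0,3)\oplus(4,4)$.
The total is at least $3+2+1$.
\item If $\dim X=2$ and $b\ne0$, then $\varrho(\Lambda_0)+\varrho(\Lambda_1)$ is $2+3$ for $b=3$,
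$1+4$ for $b=4$, and $2+4$ otherwise. All factors of $\Lambda_2$ have even dimension,
so $\varrho(\Lambda_2)\ge1$.
\item If $X=(a,a)$ with $a\ne0$, then $\Lambda_1=(a+2,a+1)$. The equations
$(x_2\tilde\partial_1)\xi_2^2y=ay$ and $x_1zy=-2\xi_2y$ give
$\Lambda_2=(a+4,a+2)\oplus(a+3,a+3)$. The total is $1+1+4$ for $a=3$, and at least
$1+2+3$ otherwise.
\end{itemize}
This proves the claim.

Filter $V=U(\g_{<0})Y$ by degree. If $Y$ is nontrivial, then $\Lambda(Y)$ is a quotient of
$\gr V$. If $Y$ is trivial, then $\gr_1V=(2,1)$ is killed by $\g_{(1)}$, so
$\Lambda(2,1)$ is a subquotient of $\gr V$. Hence $Y=(1,0)$, and $\gr V=\Lambda(1,0)$ is the adjoint module.

\emph{Step 3.}
Choose a basis $y_1,y_2$ of $Y$ corresponding to $\xi_1,\xi_2$ under an
$\mathfrak{sl}_2$-isomorphism. The $\g_0$-module $Y+\g_{-1}Y$ has composition factors of
dimensions $2$ and $1$. So the three-dimensional summand of $\g_{-1}\otimes Y$ maps to zero:
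\begin{equation}\label{eq:rel}
 \xi_iy_j+\xi_jy_i=0\qquad(i,j=1,2).
\end{equation}
The central elements $\partial_i^{q_i}$ act on $V$ by scalars $c_i$. Let $Q$ be the
module induced from $Y$, modulo \eqref{eq:rel} and the relations $\partial_i^{q_i}=c_i$.
Both $V$ and $\MM_c$ are quotients of $Q$. With $w=\xi_2y_1$, the relations
$[\xi_1,\xi_2]=z$ and $[z,\xi_i]=\partial_i$ give
\[
 \xi_iw=zy_i,\qquad 3zw=\partial_2y_1-\partial_1y_2.
\]
So $y_1,y_2,w,zy_1,zy_2$ generate $Q$ over $\kk[\partial_1,\partial_2]$. Hence
$\dim Q\le5^{N+1}$ and $V\cong Q\cong\MM_c$.
\end{proof}

\begin{proposition}\label{prop:melikyan}
A Melikyan algebra has no left-symmetric product.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cocycle} and Theorem~\ref{thm:melikyan}, it suffices to show that no
cocycle $\g\to\MM_c$ is injective. Injectivity is an open condition, so we may take a
general cocycle.

If $c=0$, the cocycle is a derivation $D$. Since $\dim\langle\delta\rangle=N$, a general $D$
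has $\dim\langle D\rangle\ge N$. Then $\langle D\rangle$ contains some $\ad y$ with
$0\ne y\in\g$, and $Dy=0$.

If $c\ne0$, some $\partial_i^{q_i}$ is invertible on $\MM_c$, so the cocycle is
$x\mapsto[x,\nu]$ with $\nu\in\MM_c$. The brackets above make
$\widetilde\MM=\bigoplus_{j\in\mathbb F_5}\MM_{jc}$ a graded Lie algebra. A derivation of
degree $0$ that kills $\g$ is scalar on each simple summand, so it is a multiple of the
grading derivation. Hence $\ad\g$ has codimension at most $N-1$ among derivations
of degree $0$. Put $D=(\ad\nu)^5$. If $\dim\langle D\rangle\ge N$, then
$\langle D\rangle$ contains some $\ad y$ with $0\ne y\in\g$, and $[y,\nu]=0$.
This condition on $\nu$ is open, so it remains to verify it for one $\nu$.

Put $\tO=\bigoplus_je^{ju}\OO$ and $\delta_a=\partial_1+ax_1^{(q_1-1)}\partial_2$.
Jacobson's formula gives $\delta_a^{q_1}=\partial_1^{q_1}+a\partial_2$. So
$\delta_a^{5^N}$ acts on $e^{ju}\OO$ as $j(c_1^{q_2}+a^{q_2}c_2)$. Choose $a\ne0$ with
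$c_1^{q_2}+a^{q_2}c_2\ne0$. Then every $\delta_a$-stable ideal of $\tO$ is graded.
Since $\OO$ is $\delta_a$-simple, so is $\tO$. Hence $\tO$ is also $\nu$-simple for
$\nu=e^u\delta_a\in\MM_c$, and $\ker\nu=\kk$. Lemma~\ref{lem:count} gives
$\dim\langle\nu\rangle\ge N+1$. These derivations act faithfully on $\tO W$ by commutation, so
$\dim\langle D\rangle\ge N$.
\end{proof}

\begin{theorem}[Theorem A]\label{thm:main}
The simple Lie algebras over $\kk$ with a left-symmetric product are exactly those
listed in Theorem~A.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:WS}, \ref{prop:K3} and~\ref{prop:H} construct the products.
By Theorem~\ref{thm:list}, every other simple Lie algebra is classical, of type
$\Hone$, $\Htwo$ or $\KK$, or a Melikyan algebra. These are excluded by
Proposition~\ref{prop:classical}, Theorem~\ref{thm:HK} and
Proposition~\ref{prop:melikyan}.
\end{proof}

\begin{remark}
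Theorem~A classifies the Lie algebras, and not the products on them. For Novikov
products, the latter classification is \cite[Theorem~A]{LPX}. Characteristics $2$ and
$3$ are not covered, and there the list is different: $\mathfrak{sl}_2$ has a
left-symmetric product when $p=3$~\cite{Bu94}.
\end{remark}

\end{document}
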